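\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cV}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\sU}{\mathsf U}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\pagestyle{plain}

\title{Singular supports of rational vertex algebras need not be finitely presented}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular support of a vertex algebra $\cV$ is cut out of the arc space of its associated scheme by a differential ideal. We show that this ideal can fail to be finitely generated even when $\cV$ is simple, unitary, rational and $C_2$-cofinite. This answers a question going back to Arakawa and Linshaw. In our examples the ideal is not even generated in bounded degree. They include the affine vertex algebras $L_k(E_7)$ and $L_k(E_8)$ for every integer $k\geq 2$, the Leech lattice vertex algebra, and the vertex algebras of all even lattices in a nonempty open cone of quadratic forms in each rank at least six. It follows that in types $E_7$ and $E_8$, E.~Feigin's conjectural presentation of the PBW-graded vacuum module cannot be repaired by adding relations of bounded degree.
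\end{abstract}

\maketitle

\section{Introduction}

\subsection{Singular support and associated scheme}
Let $\cV$ be a strongly finitely generated vertex algebra over $\C$, graded by conformal weight. Li's filtration \cite{Li} degenerates $\cV$ to a commutative differential algebra $\gr(\cV)$, whose spectrum is the singular support of $\cV$. This differential algebra is generated by Zhu's commutative algebra $R_{\cV}$. Writing $(R_{\cV})_\infty$ for the ring of functions on the arc space of $\operatorname{Spec} R_{\cV}$, we therefore have a surjection
\begin{equation}\label{eq:Phi}
\Phi:(R_{\cV})_\infty\rightarrow \gr(\cV).
\end{equation}
When $\Phi$ is injective, $\cV$ is called \emph{classically free}. Examples are the Virasoro minimal models $\mathrm{Vir}_{2,q}$ \cite{EH1}, the affine vertex algebras $L_k(\mathfrak{sp}_{2n})$ at positive integer level \cite{LS}, $L_1(\mathfrak{sl}_n)$ \cite{Ka}, and $L_k(\mathfrak{sl}_2)$ at boundary admissible level \cite{AD}. The property fails for the other Virasoro minimal models \cite{EH1}, and for all nontrivial holomorphic vertex operator algebras \cite{SZ}.

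The natural substitute for classical freeness is the subject of the following question, formulated by Linshaw and Song \cite{LS} following Arakawa and Linshaw \cite{AL}.
\begin{center}
\emph{Is $\ker\Phi$ finitely generated as a differential ideal?}
\end{center}
In other words, is the singular support defined by finitely many differential equations? This condition is one of the two hypotheses in the theorem of van Ekeren and Heluani on finite-dimensionality of the first chiral homology of an elliptic curve \cite{EH2}. It is also what is needed to describe $\gr(\cV)$ by the generalized arc spaces used in \cite{AHHKLS} to study superconformal indices.

The answer is positive for the Ising model \cite{AEH}, and for the cosets $\mathcal S(nm)^{\mathfrak{sl}_n[t]}$ of $\beta\gamma$-systems \cite{LS}. One must exclude degenerate cases, such as the commutative algebra $\C[x,\partial x,\dots]/(\partial^ix\,\partial^jx)_{i,j\geq0}$. As far as we know, no simple counterexample has been found. We show that counterexamples occur among the most classical rational vertex algebras, and that they have a stronger property.

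\begin{defn}
Extend the weight grading of $R_{\cV}$ to a grading of $(R_{\cV})_\infty$, called the \emph{degree}, in which $\partial$ has degree zero. We say that $\cV$ has \emph{unbounded relations} if there is no $m$ such that $\ker\Phi$ is generated as an ideal by its elements of degree at most $m$.
\end{defn}

Since $\partial$ preserves degree, if $\cV$ has unbounded relations then $\ker\Phi$ is not finitely generated as a differential ideal.

\subsection{Affine vertex algebras}
For $\cV=L_k(\g)$, the algebra $\gr(\cV)$ is the associated graded algebra for the Poincar\'e--Birkhoff--Witt (PBW) filtration, and the degree is the PBW degree. For positive integers $k$, E.~Feigin \cite{F} conjectured that its ideal of relations is generated in degree $k+1$, by the $\g$-translates of the coefficients of $e_\theta(z)^{k+1}$, where $\theta$ is the highest root. This is equivalent to classical freeness. Song and Zeng \cite{SZ} showed that $L_1(E_8)$ needs at least one further relation. Our first result shows that in general no bound on the degree is possible.

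\begin{thm}\label{thm:affine}
Let $\g$ be of type $E_7$ or $E_8$. For every integer $k\geq2$, the vertex algebra $L_k(\g)$ has unbounded relations.
\end{thm}

This is so although $L_k(\g)$ is the quotient of $V^k(\g)$ by an ideal with a single generator. The theorem also limits the method of leading terms developed by Meurman and Primc \cite{MP,PS}. For these vacuum modules, no monomial order refining the PBW degree gives a basis defined by difference conditions of bounded length; see Corollary \ref{cor:grobner}.

\subsection{Lattice vertex algebras and cosets}
Our second result shows that the phenomenon is not confined to exceptional objects.

\begin{thm}\label{thm:lattice}
The lattice vertex algebra $V_\Lambda$ has unbounded relations in the following cases.
\begin{enumerate}
\item $\Lambda$ is the Leech lattice.
\item $\Lambda$ is the even lattice of rank six constructed in Section \ref{sec:six}. In this case $V_\Lambda$ is the coset of a rank $26$ Heisenberg algebra in the rank $32$ $bc$-system.
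\item $\Lambda$ is an even lattice of rank $r\geq6$ whose Gram matrix lies in a certain nonempty open cone $\mathcal C_r$ of positive definite real symmetric matrices.
\end{enumerate}
\end{thm}

All three cases follow from one criterion on the lattice points near a hole of $\Lambda$, Theorem \ref{thm:criterion}. Case (2) shows that the finite generation found in \cite{LS} does not extend to all affine cosets of free field algebras.

\subsection{The method}
We work with a commuting family of fields $u$, and two further fields $x$ and $y$ whose charges differ by a rational combination of the charges of the $u$'s. Take a correlation function of
$$u(w_1)\cdots u(w_N)\,x(z)\,y(w),$$
and multiply it by $(z-w)^n$ with $n$ odd. In Section \ref{sec:mult} we show that, for given $m$ and large $n$, the result satisfies all consequences of the relations of degree at most $m$, for every $N$. In Section \ref{sec:exchange} we show that, for given $n$ and large $N$, it is not a correlation function. The reason is that many insertions of $u$ can absorb the difference between the two charges, and this forces a symmetry in $z$ and $w$. Sections \ref{sec:lattice} and \ref{sec:affine} combine these two facts.

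The description of dual spaces by correlation functions goes back to B.~Feigin and Stoyanovsky \cite{FS}. It was applied to PBW filtrations in \cite{F}, and to arc spaces of toric varieties in \cite{DFMM}. Gaberdiel and Gannon \cite{GG} pointed out that the holes of $\Lambda$ are relevant to $R_{V_\Lambda}$, and Delaunay cells that do not generate the lattice play a similar role for degenerating abelian varieties \cite{AN}. In differential algebra, Bourqui and Sebag \cite{BS} showed that the radical of the differential ideal generated by $xy$ is not finitely generated, although it is generated in degree two.

\section{Vertex algebras}\label{sec:prelim}
We follow the conventions of \cite{K}, and write $a(z)=\sum a_{(n)}z^{-n-1}$ for the field attached to $a$. The vertex algebras $\cV$ below are $\Z_{\geq0}$-graded by weight, with weight zero space $\C1$.

\subsection{Filtrations}
Fix a finite set of strong generators $a^i$ of $\cV$, of weights $d_i>0$. Let $G_d\cV$ be the span of the vectors
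$$a^{i_1}_{(-n_1-1)}\cdots a^{i_r}_{(-n_r-1)}1,\qquad n_j\geq0,\qquad d_{i_1}+\dots+d_{i_r}\leq d.$$
For $a\in G_d\cV$ and $b\in G_e\cV$, we have $a_{(n)}b\in G_{d+e}\cV$ for all $n$, and $a_{(n)}b\in G_{d+e-1}\cV$ for $n\geq0$. By \cite{Ar}, on each weight space this is Li's filtration up to reindexing, so its associated graded algebra is $\gr(\cV)$.

Let $S$ be the differential polynomial algebra on the $a^i$. We give $\partial^na^i$ degree $d_i$ and weight $d_i+n$, and set
$$K=\ker\big(S\rightarrow\gr(\cV)\big).$$
The kernel of $S\rightarrow(R_{\cV})_\infty$ is generated by the derivatives of finitely many defining relations of $R_{\cV}$. Hence $\cV$ has unbounded relations if and only if $K$ is not generated in bounded degree.

For an element $s$ of a differential algebra, write $s[z]=e^{z\partial}s$. A \emph{lift} of an element $s\in S$ of degree $d$ is a vector in $G_d\cV$ whose class modulo $G_{d-1}\cV$ is the image of $s$.

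\begin{lemma}\label{lem:lift}
Let $s_1,\dots,s_r\in S$ be homogeneous, with lifts $v_1,\dots,v_r$. If a linear form $\phi$ on $S$ vanishes on $K$, then there is a linear form $\ell$ on $\cV$ such that
$$\ell\big(v_1(z_1)\cdots v_r(z_r)1\big)=\phi\big(s_1[z_1]\cdots s_r[z_r]\big).$$
\end{lemma}

\begin{proof}
Let $d=\sum\deg s_j$. Each coefficient of $v_1(z_1)\cdots v_r(z_r)1$ lies in $G_d\cV$. Its class modulo $G_{d-1}\cV$ is the image of the corresponding coefficient of $s_1[z_1]\cdots s_r[z_r]$; in particular, the class is zero if some exponent is negative. Now $\phi$ induces a form on $G_d\cV/G_{d-1}\cV$. Pull it back to $G_d\cV$ and extend it to $\cV$.
\end{proof}

\subsection{Lattice vertex algebras}
Let $\Lambda$ be a positive definite even lattice, and put $\h=\Lambda\otimes\C$. Then $V_\Lambda=M(1)\otimes\C_\varepsilon[\Lambda]$. Here $M(1)$ is the symmetric algebra on the modes $h(-m)$, for $h\in\h$ and $m\geq1$, and the twisted group algebra has a basis $e^\alpha$ with
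$$e^\alpha e^\beta=(-1)^{(\alpha,\beta)}e^\beta e^\alpha=\pm e^{\alpha+\beta}.$$
Vectors in $M(1)e^\alpha$ are said to have \emph{charge} $\alpha$. The algebra $V_\Lambda$ is strongly generated by $\h$ and finitely many $e^\alpha$. Setting $\Gamma_\alpha(z)=\exp\big(\sum_{m\geq1}\alpha(-m)z^m/m\big)$, we have
\begin{equation}\label{eq:vertex}
e^{\alpha_1}(z_1)\cdots e^{\alpha_r}(z_r)1=\prod_{i<j}(z_i-z_j)^{(\alpha_i,\alpha_j)}\prod_i\Gamma_{\alpha_i}(z_i)\ e^{\alpha_1}\cdots e^{\alpha_r}.
\end{equation}
The fields $e^\alpha$ and $e^\beta$ commute if $(\alpha,\beta)\geq0$, and $e^\alpha(z)e^\beta(z)=0$ if $(\alpha,\beta)>0$.

Let $V_\Lambda^*$ be the graded dual. For $\ell\in V_\Lambda^*$, the series $\ell(v_1(z_1)\cdots v_r(z_r)1)$ is the expansion of a rational function with poles only on the diagonals, and we identify it with this function. The next lemma is a variant for $V_\Lambda$ of the linear independence of vertex operators in a simple vertex algebra \cite{DM}.

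\begin{lemma}\label{lem:indep}
Let $\zeta_1,\dots,\zeta_r\in\C$ be distinct, and let $\sum v_1\otimes\dots\otimes v_r\in V_\Lambda^{\otimes r}$ be nonzero. Then $\sum\ell\big(v_1(\zeta_1)\cdots v_r(\zeta_r)1\big)\neq0$ for some $\ell\in V_\Lambda^*$.
\end{lemma}

\begin{proof}
Regard $M(1)$ as an algebra of functions of a polynomial $g(z)=\sum_{m\geq1}g_mz^m$ with coefficients in $\h$, by setting $h(-m)=m(h,g_m)$. Then $\Gamma_\alpha(\zeta)$ is the expansion by weight of $\exp(\alpha,g(\zeta))$, and the creation part of the field $h(\zeta)$ is $(h,g'(\zeta))$.

Take $v_\nu=P_\nu e^{\alpha_\nu}$, with $P_\nu\in M(1)$ a monomial. By \eqref{eq:vertex} and Wick's theorem,
$$v_1(\zeta_1)\cdots v_r(\zeta_r)1=C\,(P+P')\exp\Big(\sum_\nu(\alpha_\nu,g(\zeta_\nu))\Big)e^{\alpha_1+\dots+\alpha_r}.$$
Here $C\neq0$ depends only on the $\alpha_\nu$ and $\zeta_\nu$. The polynomial $P$ is obtained from $\prod P_\nu$ by replacing $h(-m)$ in $P_\nu$ with $(h,g^{(m)}(\zeta_\nu))/(m-1)!$, and $P'$ is a polynomial of lower degree in these linear forms. By Hermite interpolation, the vectors $g^{(m)}(\zeta_\nu)$ with $m\geq1$ are independent variables. So for a fixed tuple $(\alpha_\nu)$, the linear map $\bigotimes P_\nu\mapsto P+P'$ is injective.

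Distinct tuples with the same sum give distinct linear forms $\sum_\nu(\alpha_\nu,g(\zeta_\nu))$. Exponentials of distinct linear forms are linearly independent over the polynomials, and the lemma follows.
\end{proof}

\section{Relations among commuting fields}\label{sec:mult}
Let $\sU,\sX,\sY$ be disjoint finite sets of fields in $V_\Lambda$, each homogeneous in weight. We call these fields \emph{letters}. Let $B$ be the differential polynomial algebra on the letters, and let $B_+$ be the ideal generated by all the variables. Write $B=\bigoplus B^{ij}$, where the \emph{type} $(i,j)$ counts the factors coming from $\sX$ and from $\sY$. Put $\bar B=\bigoplus_{i,j\leq1}B^{ij}$. We make four assumptions. The first two are:
\begin{itemize}
\item[(A1)] There is $\eta\in\h$ such that every letter $b$ satisfies $\eta(m)b=0$ for $m>0$, and $\eta(0)b=h_bb$ with $h_b>0$.
\item[(A2)] The fields in $\sU$ commute with all letters, and the fields in $\sX$ commute with those in $\sY$.
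\end{itemize}
By (A2), the factors of any monomial in $\bar B$ commute with each other. So the normally ordered product defines a linear map
$$\pi:\bar B\rightarrow V_\Lambda,\qquad \pi\big(b_1[z_1]\cdots b_r[z_r]\big)=b_1(z_1)\cdots b_r(z_r)1.$$
Let $J=\ker\pi$ and $J^{ij}=J\cap B^{ij}$. Define a derivation $\delta$ of $B$ by
$$\delta u[z]=0,\qquad \delta x[z]=z\,x[z],\qquad \delta y[z]=-z\,y[z],$$
for $u\in\sU$, $x\in\sX$ and $y\in\sY$. The remaining assumptions are:
\begin{itemize}
\item[(A3)] The sum of the four spaces $\pi(B^{ij})$, $i,j\leq1$, is direct. Thus $J=\bigoplus J^{ij}$.
\item[(A4)] $\delta$ preserves $J^{10}$ and $J^{01}$.
\end{itemize}

Give $\partial^nb$ the \emph{mass} $h_b$. For $m\geq0$, let $D_m$ be the derivation of $B$ with $D_mb[z]=h_bz^mb[z]$. By (A1), $\pi D_m=\eta(m)\pi$. Hence $J$ is stable under all $D_m$, and in particular it is graded by mass and lies in $B_+$. It is also graded by weight and stable under $\partial$. The same holds for the space of decomposable relations
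$$I=B^{11}\cap B_+J\subseteq J^{11}.$$

\begin{lemma}\label{lem:finite}
In each mass, $J^{11}/I$ is a finitely generated $\C[\partial]$-module.
\end{lemma}

\begin{proof}
Let $W$ be the part of $B^{11}$ of mass $e>0$. There are finitely many words $(b_1,\dots,b_r)$ in the letters whose product lies in $W$. Let $Z$ be the disjoint union of affine spaces $\C^r$, one for each such word. The graded dual $W^*$ embeds in $\C[Z]$ by
$$f\mapsto f\big(b_1[z_1]\cdots b_r[z_r]\big),$$
and the transpose of $D_m$ becomes multiplication by $p_m=\sum_ih_{b_i}z_i^m$. Let $H\subseteq\C[Z]$ be the subalgebra generated by the $p_m$.

A point of $Z$ defines a positive measure on $\C$ of total mass $e$, by placing mass $h_{b_i}$ at $z_i$. The $p_m$ are the moments of this measure, so they determine it. In particular, the $p_m$ with $m\geq1$ vanish together only at the origins of the components of $Z$. By the graded Nakayama lemma $\C[Z]$ is a finite $H$-module, and so $H$ is finitely generated. The maximal ideals of $H$ correspond to the measures that occur.

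Let $M\subseteq M'\subseteq W^*$ be the annihilators of $J\cap W$ and $I\cap W$. They are finitely generated graded $H$-modules. Let $\mathfrak m$ be the maximal ideal of a measure with support $\{\zeta_1,\dots,\zeta_n\}$, where $n\geq2$. We claim that
\begin{equation}\label{eq:local}
(M'/M)_{\mathfrak m}=0.
\end{equation}

Let $\theta$ be a linear form on $\C[Z]$ which vanishes on $M+\mathfrak m^j\C[Z]$. It is a finite linear combination of derivatives evaluated at points over $\mathfrak m$. By positivity, the set of coordinates of each such point is exactly $\{\zeta_1,\dots,\zeta_n\}$. Group the letters according to their position. We obtain a tensor $t=\sum t_1\otimes\dots\otimes t_n$ in $(\bar B\cap B_+)^{\otimes n}$, of total type $(1,1)$ and total mass $e$, such that
$$\theta(f)=\sum f\big(t_1[\zeta_1]\cdots t_n[\zeta_n]\big),\qquad f\in W^*.$$
For $\ell\in V_\Lambda^*$, the restriction of $\ell\circ\pi$ to $W$ lies in $M$, so it is killed by $\theta$. Lemma \ref{lem:indep} gives $\pi^{\otimes n}(t)=0$. Therefore $t$ is a sum of tensors with one factor in $J$ and the others in $B_+$. By (A3), these can be taken of total type $(1,1)$ and mass $e$. Since $n\geq2$, all weight components of $\sum t_1[\zeta_1]\cdots t_n[\zeta_n]$ lie in $I$, and so $\theta(M')=0$.

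We have shown that $M'\subseteq M+\mathfrak m^j\C[Z]$ for every $j$. Krull's intersection theorem, applied to $\C[Z]/M$, now gives \eqref{eq:local}.

It follows that $M'/M$ is supported on the curve of measures concentrated at one point, so its Hilbert function is bounded. Hence the weight spaces of its dual $(J\cap W)/(I\cap W)$ have bounded dimension. On this dual, $[D_1,\partial]=e\neq0$ and $D_1$ is locally nilpotent, so $\partial$ is injective. Therefore $\partial$ is bijective between consecutive weight spaces of large weight, which proves the lemma.
\end{proof}

Let $J_{\leq m}$ denote the part of $J$ of mass at most $m$.

\begin{thm}\label{thm:mult}
Assume {\rm(A1)--(A4)} and fix $m$. For all sufficiently large $n$, the map $\pi\delta^n$ vanishes on $B^{11}\cap BJ_{\leq m}$.
\end{thm}

\begin{proof}
Put $I'=B^{11}J^{00}+B^{10}J^{01}+B^{01}J^{10}$, so that $I=I'+(B^{00}\cap B_+)J^{11}$. By Lemma \ref{lem:finite}, there is a finite set $\mathcal R\subseteq J^{11}$ which generates $J^{11}/I$ over $\C[\partial]$ in all masses at most $m$. Induction on mass gives
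$$B^{11}\cap BJ_{\leq m}\subseteq I'+B^{00}\,\C[\partial]\mathcal R.$$
The derivation $\delta$ preserves types and kills $B^{00}$. By (A4) it preserves $I'$, so $\pi\delta^n(I')=0$ for all $n$.

On $B^{ij}$ we have $[\delta,\partial]=i-j$, so $\delta$ commutes with $\partial$ on $B^{11}$. Since $\delta$ lowers the number of derivatives, $\delta^n\mathcal R=0$ for large $n$. For such $n$, $\delta^n$ kills $B^{00}\,\C[\partial]\mathcal R$.
\end{proof}

\section{An obstruction from locality}\label{sec:exchange}
Let $\beta_1,\dots,\beta_r$, $\tau$, and $\mu_1,\dots,\mu_k$ be vectors in $\Lambda$ with the following properties.
\begin{itemize}
\item[(B1)] $\tau=\sum_st_s\beta_s$ for some $t_s\in\Q$.
\item[(B2)] The $\mu_i$ are distinct and have the same length, and each $\mu_i-\mu_1$ is orthogonal to all $\beta_s$.
\end{itemize}
Put $a=\sum_ie^{\mu_i}$ and $c=e^\tau a$, where the product is taken in the twisted group algebra. For $N\geq1$, define
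$$\Theta_N=\Big(\prod_{s=1}^r\prod_{\nu=1}^Ne^{\beta_s}(w_{s\nu})\Big)\,a(z)\,c(w)\,1,\qquad \lambda=\tau+N\sum_s\beta_s.$$
Let $\ell_N\in V_\Lambda^*$ be the form which takes the coefficient of $1\otimes e^{\lambda+2\mu_1}$.

\begin{thm}\label{thm:exchange}
Let $n>0$ be odd and let $N\geq n+2(\mu_1,\mu_1)$. There is no linear form $\ell$ on $V_\Lambda$ such that
\begin{equation}\label{eq:impossible}
\ell(\Theta_N)=(z-w)^n\,\ell_N(\Theta_N).
\end{equation}
\end{thm}

\begin{proof}
Suppose that $\ell$ exists. The fields in $\Theta_N$ are homogeneous in weight, so we may replace $\ell$ by its component of weight $\frac12|\lambda+2\mu_1|^2+n$.

By (B1) and (B2), the numbers $(\mu_i,\beta_s)$ and $(\mu_i,\tau)$ do not depend on $i$. So \eqref{eq:vertex} gives
\begin{equation}\label{eq:factor}
\Theta_N=\Pi\cdot\Gamma_\tau(w)\prod_{s,\nu}\Gamma_{\beta_s}(w_{s\nu})\cdot e^\lambda\,a(z)a(w)1.
\end{equation}
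Here $\Pi$ is a nonzero scalar rational function, and $e^\lambda$ acts by left multiplication on the twisted group algebra. Introduce variables $p_{sm}$ for $m\geq1$, and put
$$f_\ell(p;z,w)=\ell\Big(\exp\Big(\sum_{s,m}\frac{p_{sm}}m\beta_s(-m)\Big)\,e^\lambda\,a(z)a(w)1\Big).$$
Define $f_{\ell_N}$ in the same way. By locality of $a$ with itself, the coefficients of both series in the $p_{sm}$ are rational functions that are symmetric in $z$ and $w$.

The charges that occur in $e^\lambda a(z)a(w)1$ are the vectors $\lambda+\mu_i+\mu_j$, and
$$\tfrac12|\lambda+2\mu_1|^2-\tfrac12|\lambda+\mu_i+\mu_j|^2=2(\mu_1,\mu_1)-\tfrac12|\mu_i+\mu_j|^2\leq2(\mu_1,\mu_1).$$
Comparing weights, we see that $f_\ell$ and $f_{\ell_N}$ are polynomials in the $p_{sm}$ with $m\leq N$.

By \eqref{eq:factor} and (B1), $\ell(\Theta_N)/\Pi$ and $\ell_N(\Theta_N)/\Pi$ are the values of these two polynomials at
$$p_{sm}=t_sw^m+\sum_{\nu=1}^Nw_{s\nu}^m.$$
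For $m\leq N$, these values are algebraically independent over $\C(z,w)$. Therefore \eqref{eq:impossible} implies $f_\ell=(z-w)^nf_{\ell_N}$. Since $n$ is odd and both polynomials are symmetric in $z$ and $w$, we get $f_{\ell_N}=0$.

But $\mu_i+\mu_j=2\mu_1$ only when $i=j=1$, so $f_{\ell_N}=\pm(z-w)^{(\mu_1,\mu_1)}$. This is a contradiction.
\end{proof}

\section{The case of lattice vertex algebras}\label{sec:lattice}

\subsection{A criterion}
For $\xi\in\Lambda\otimes\R$, put
$$q(\alpha)=\tfrac12(\alpha,\alpha)-(\xi,\alpha)=\tfrac12\big(|\alpha-\xi|^2-|\xi|^2\big),$$
and let $A$ be the finite set of nonzero $\alpha\in\Lambda$ with $q(\alpha)=0$.

\begin{thm}\label{thm:criterion}
Suppose that there are $\xi\in\Lambda\otimes\R$ and $x,y\in\Lambda\setminus\Q A$ such that
\begin{enumerate}
\item $x-y\in\Q A\setminus\Z A$,
\item $q(x)>0$, $q(y)>0$, and $q(\alpha)>q(x)+q(y)$ for all $\alpha\in\Lambda$ outside $A\cup\{0,x,y\}$.
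\end{enumerate}
Then $V_\Lambda$ has unbounded relations.
\end{thm}

\begin{proof}
Take $\sU=\{e^\alpha\mid\alpha\in A\}$, $\sX=\{e^x\}$ and $\sY=\{e^y\}$. We first check the assumptions of Section \ref{sec:mult}. We have $q\geq0$ on $\Lambda$, and
$$q(\alpha+\beta)=q(\alpha)+q(\beta)+(\alpha,\beta).$$
For $\alpha\in A$, the vectors $\alpha+x$, $\alpha+y$ and $x+y$ lie outside $A\cup\{0,x,y\}$, by (1). So all inner products among the vectors of $A\cup\{x,y\}$ are nonnegative, by (2). This gives (A2). It also gives (A1), with $\eta$ the sum of these vectors.

The classes of $0,x,y,x+y$ modulo $\Z A$ are distinct, which gives (A3). For (A4), choose $\epsilon\in\Lambda\otimes\R$ orthogonal to $A$ with $(\epsilon,x)=(\epsilon,y)=1$. Then $\pi\delta=\epsilon(1)\pi$ on $B^{10}$, and $\pi\delta=-\epsilon(1)\pi$ on $B^{01}$.

Next we compare $J$ with $K$. As strong generators of $V_\Lambda$, take a basis of $\h$ and finitely many $e^\alpha$ with $\alpha\neq0$, including all the letters. Then $B\subseteq S$, and $K$ is graded by degree and charge. Define the \emph{defect} of a monomial of degree $d$ and charge $\nu$ to be $d-(\xi,\nu)$. A factor $\partial^ne^\alpha$ contributes $q(\alpha)$ to the defect, and a factor from $\h$ contributes $1$.

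We claim that, for $i,j\leq1$, every monomial with charge in $ix+jy+\Z A$ and defect at most $iq(x)+jq(y)$ lies in $B^{ij}$. By (2), such a monomial involves only letters and $\h$. Suppose it has $i'$ factors from $\sX$ and $j'$ from $\sY$. Reducing its charge modulo $\Q A$ gives $i'+j'=i+j$, so $|i'-i|\leq1$. Reducing modulo $\Z A$ then gives $(i',j')=(i,j)$. The bound on the defect leaves no room for a factor from $\h$, which proves the claim.

The claim shows that $B^{ij}$ is a sum of homogeneous components of $S$, each having the least possible degree for its charge. If $d$ is this degree, then $G_{d-1}V_\Lambda$ has no nonzero vectors of that charge. Hence $K\cap B^{ij}=J^{ij}$. Let $\rho:S\rightarrow B$ be the homomorphism of differential algebras which fixes the letters and kills the other generators, and let $\rho^{ij}$ be its components. We conclude that
\begin{equation}\label{eq:rho}
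\rho^{ij}(K)\subseteq J^{ij},\qquad i,j\leq1.
\end{equation}

Now suppose that $K$ is generated in bounded degree. The map $\rho$ sends elements of bounded degree to elements of bounded mass, and
$$\rho^{11}(st)=\sum_{i,j\leq1}\rho^{1-i,1-j}(s)\,\rho^{ij}(t).$$
So $\rho^{11}(K)\subseteq BJ_{\leq m}$ for some $m$, by \eqref{eq:rho}. By Theorem \ref{thm:mult}, there is an odd $n>0$ such that $\psi=\pi\delta^n\rho^{11}$ vanishes on $K$.

In Section \ref{sec:exchange}, take $\{\beta_s\}=A$, $k=1$, $\mu_1=x$ and $\tau=y-x$. Then $a=e^x$ and $c=\pm e^y$. By the definition of $\delta$,
$$\psi\Big(\prod_{s,\nu}e^{\beta_s}[w_{s\nu}]\cdot a[z]\,c[w]\Big)=(z-w)^n\,\Theta_N.$$
Lemma \ref{lem:lift}, applied to $\phi=\ell_N\circ\psi$, gives a form $\ell$ satisfying \eqref{eq:impossible}. For large $N$, this contradicts Theorem \ref{thm:exchange}.
\end{proof}

The hypotheses can be read off from a single Delaunay cell.

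\begin{lemma}\label{lem:cell}
Let $P$ be the set of all points of $\Lambda$ nearest to some $\xi_0\in\Lambda\otimes\R$. Suppose that, up to scalars, $P$ satisfies exactly one affine relation
$$\sum_{v\in P}c_vv=0,\qquad\sum_{v\in P}c_v=0.$$
Suppose also that the $c_v$ are integers, not all even, and that $c_x=2$ and $c_y=-2$ for some $x,y\in P$. Then the hypotheses of Theorem \ref{thm:criterion} hold, with $A$ linearly independent.
\end{lemma}

\begin{proof}
Translate $P$ and $\xi_0$ by a lattice vector so that $0\in P\setminus\{x,y\}$, and put $A=P\setminus\{0,x,y\}$. Every linear relation on $P\setminus\{0\}$ is a multiple of the given one, so $A\cup\{x\}$ and $A\cup\{y\}$ are linearly independent. At least two of the $c_v$ are odd, so
$$x-y=-\tfrac12\sum_{v\in A}c_vv\in\Q A\setminus\Z A.$$
Choose $\epsilon$ as in the previous proof, and put $\xi=\xi_0-s\epsilon$. Then $q$ vanishes on $A$, and $q(x)=q(y)=s$. At $s=0$ the function $q$ is positive on $\Lambda\setminus P$, and it grows quadratically. So for small $s>0$ we have $q>2s$ on $\Lambda\setminus P$.
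\end{proof}

\subsection{The Leech lattice}
We use the classification of deep holes by Conway, Parker and Sloane \cite{CPS}. The Leech lattice has a deep hole $\xi_0$ of type $D_{12}^2$. This means that $\xi_0$ has exactly $26$ nearest lattice points $v_0,\dots,v_{12},v'_0,\dots,v'_{12}$, and that the Gram matrix of their differences from $\xi_0$ is the direct sum of two affine Cartan matrices of type $D_{12}^{(1)}$.

\begin{proof}[Proof of Theorem \ref{thm:lattice} {\rm(1)}]
The kernel of this Cartan matrix is spanned by the vector of marks $(n_i)=(1,1,2,\dots,2,1,1)$. So the linear relations among the $26$ differences are spanned by $\sum n_i(v_i-\xi_0)=0$ and $\sum n_i(v'_i-\xi_0)=0$. Up to scalars, the only affine relation among the $26$ points is therefore
$$\sum n_iv_i-\sum n_iv'_i=0.$$
Lemma \ref{lem:cell} applies with $x=v_2$ and $y=v'_2$.
\end{proof}

\subsection{Lattices of rank at least six}\label{sec:six}
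Write the elements of $\Z^8$ as $(p,p';r;s)$ with $r,s\in\Z^3$, and let
$$c=(2,-2;\,1,1,1;\,-1,-1,-1).$$
The following $16$ linear forms vanish on $c$:
\begin{equation}\label{eq:forms}
p+p',\qquad r_i+s_j,\qquad p+s_i+s_j\ \ (i<j),\qquad p'+r_i+r_j\ \ (i<j).
\end{equation}
They generate all integral forms vanishing on $c$. Indeed, the last two families remove the coefficients of $p$ and $p'$, and what remains is an integral combination of the $r_i+s_j$.

Using each form twice, we embed $\Z^8/\Z c$ as a primitive sublattice of $\Z^{32}$. Let $\Lambda$ be the image of the vectors of $\Z^8$ with coordinate sum $0$. It is a primitive even sublattice of $\Z^{32}$ of rank six.

\begin{proof}[Proof of Theorem \ref{thm:lattice} {\rm(2)}]
Let $\Lambda'$ be the image of the vectors with coordinate sum $1$, which is a translate of $\Lambda$. Let $\xi_0$ be the orthogonal projection of $(\frac12,\dots,\frac12)$ to its affine span. The eight standard basis vectors of $\Z^8$ map into $\{0,1\}^{32}$. Hence the points of $\Lambda'$ nearest to $\xi_0$ are those on which all the forms \eqref{eq:forms} take values in $\{0,1\}$. We claim that these eight are the only such points.

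Modulo $c$, we may assume that $(p,p')$ is $(0,0)$, $(1,0)$, $(0,1)$ or $(1,-1)$. A vector in $\Z^3$ whose three pairwise sums lie in $\{0,1\}$ belongs to the set $T$ consisting of $0$ and the three unit vectors.
\begin{itemize}
\item For $(0,0)$, we get $r,s\in T$. Since the coordinate sum is $1$, the point is a basis vector.
\item For $(1,0)$, we get $r,-s\in T$, and they are both zero or both nonzero. If both are nonzero, then some $r_i+s_j=-1$. So $r=s=0$. The case $(0,1)$ is symmetric.
\item For $(1,-1)$, the vectors $(1,1,1)-r$ and $-s$ lie in $T$, and the coordinate sum forces both to be nonzero. Again some $r_i+s_j=-1$, so this case does not occur.
\end{itemize}
This proves the claim. The only affine relation among the eight points is given by $c$, so Lemma \ref{lem:cell} applies.

Finally, the $bc$-system of rank $32$ is $V_{\Z^{32}}$ by the boson--fermion correspondence. Since $\Lambda$ is primitive, $V_\Lambda$ is the commutant of the Heisenberg algebra attached to $\Lambda^\perp$.
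\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice} {\rm(3)}]
Adding an orthogonal summand to the lattice above does not change the set of points nearest to $\xi_0$. So for every $r\geq6$, some positive definite form on $\Z^r$ satisfies the hypotheses of Theorem \ref{thm:criterion}, with $A$ linearly independent.

These hypotheses make sense for real forms and are invariant under scaling. When the form is perturbed, linear independence of $A$ lets us move $\xi$ continuously so that $q$ still vanishes on $A$. The strict inequalities in (2) persist, because $q$ grows quadratically, uniformly for nearby forms. Hence the hypotheses hold on a nonempty open cone $\mathcal C_r$.
\end{proof}

\section{The cases $\g=E_7$ and $\g=E_8$}\label{sec:affine}

\subsection{A grading of $\g$}
We realize the roots in $\R^8$. For $E_8$ they are the vectors $\pm\varepsilon_i\pm\varepsilon_j$, together with the vectors $\frac12(\pm1,\dots,\pm1)$ having an even number of minus signs. For $E_7$ we keep those with coordinate sum zero. Let $Q$ be the root lattice. Choose $\xi\in Q\otimes\R$ so that $(\xi,\gamma)$ is the first coordinate of $\gamma$, and let $\Sigma_i$ be the set of roots with first coordinate $i$. In both cases, $\Sigma_1$ spans $Q\otimes\Q$.

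The Cartan subalgebra and the roots with integer coordinates give a subalgebra $\mathfrak l$. The remaining root spaces form an irreducible $\mathfrak l$-module $\mathfrak p$. For $E_8$, we have $\mathfrak l=\mathfrak{so}_{16}$ and $\mathfrak p$ is a half-spin module. For $E_7$, we have $\mathfrak l=\mathfrak{sl}_8$ and $\mathfrak p=\bigwedge^4\C^8$.

We identify $L_1(\g)$ with $V_Q$, so that the root vectors are $e_\gamma=e^\gamma$. Then $L_k(\g)$ is the subalgebra of $V_Q^{\otimes k}=V_{Q^k}$ generated by the diagonal copy of $\g$. Let $S$ be the differential polynomial algebra on the $e_\gamma$ and a basis of the Cartan subalgebra, and put
$$K_k=\ker\big(S\rightarrow\gr(L_k(\g))\big).$$

Define the defect of a monomial using $\xi$, as in Section \ref{sec:lattice}. A factor $\partial^ne_\gamma$ with $\gamma\in\Sigma_i$ contributes $1-i\geq0$, and a Cartan factor contributes $1$. Let $S^0$ and $S^1$ be the subspaces of defect $0$ and $\frac12$. Monomials in $S^0$ have all their factors from $\Sigma_1$, and monomials in $S^1$ have one additional factor from $\Sigma_{1/2}$. These factors commute, so the normally ordered product defines maps $\pi_k:S^i\rightarrow L_k(\g)$.

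For a fixed charge, the possible defects are nonnegative and differ by integers. So $S^0$ and $S^1$ consist of components of least possible degree for their charge, and
\begin{equation}\label{eq:lowdefect}
K_k\cap S^i=\ker\big(\pi_k|_{S^i}\big),\qquad i=0,1.
\end{equation}
Let $\chi^i:S\rightarrow V_Q$ be the projection to $S^i$ followed by $\pi_1$. By \eqref{eq:lowdefect}, $\chi^0$ and $\chi^1$ vanish on $K_1$.

\subsection{The case $k=2$}
Let $D:S^1\rightarrow S^1$ be the $S^0$-linear map with $De_\gamma[z]=z\,e_\gamma[z]$ for $\gamma\in\Sigma_{1/2}$.

\begin{lemma}\label{lem:coset}
$D$ preserves $K_2\cap S^1$.
\end{lemma}

\begin{proof}
Let $T_m=L_m^{\g}-L_m^{\mathfrak l}$ be the differences of the Sugawara operators on $L_2(\g)$. They satisfy the Virasoro relations and commute with the currents of $\mathfrak l$ \cite{GKO}. For $v\in\mathfrak p$, we have $T_1v=0$ and $T_0v=hv$, where
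$$h=1-\frac{30}{2(2+14)}=\frac1{16}\ \text{ for }E_8,\qquad h=1-\frac{18}{2(2+8)}=\frac1{10}\ \text{ for }E_7.$$
Here $30$ and $18$ are the Casimir eigenvalues of $\mathfrak l$ on $\mathfrak p$, and $14$ and $8$ are the dual Coxeter numbers of $\mathfrak l$.

We have $v(z)1=e^{zL^{\mathfrak l}_{-1}}e^{zT_{-1}}v$ and $T_1T_{-1}^jv=j(2h+j-1)T_{-1}^{j-1}v$. It follows that
$$T_1\,v(z)1=z\,(T_0+h)\,v(z)1.$$
The currents $e_\gamma$ with $\gamma\in\Sigma_1$ commute with the $T_m$, so
$$T_1\pi_2(s)=(T_0+h)\,\pi_2(Ds),\qquad s\in S^1.$$
Moreover, $\pi_2(S^1)$ lies in the sum of the $T_0$-eigenspaces with eigenvalues in $h+\Z_{\geq0}$. Since $h>0$, the operator $T_0+h$ is injective there. Thus $\pi_2(s)=0$ implies $\pi_2(Ds)=0$, and \eqref{eq:lowdefect} completes the proof.
\end{proof}

We apply Section \ref{sec:mult} to $V_Q\otimes V_Q$, with the letters
\begin{gather*}
\sU=\{u_\gamma=e^\gamma\otimes1+1\otimes e^\gamma\mid\gamma\in\Sigma_1\},\\
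\sX=\{x_\gamma=e^\gamma\otimes1\mid\gamma\in\Sigma_{1/2}\},\qquad \sY=\{y_\gamma=1\otimes e^\gamma\mid\gamma\in\Sigma_{1/2}\}.
\end{gather*}
Let $\rho:S\rightarrow B$ be the homomorphism of differential algebras which sends $e_\gamma$ to $u_\gamma$ for $\gamma\in\Sigma_1$, sends $e_\gamma$ to $x_\gamma+y_\gamma$ for $\gamma\in\Sigma_{1/2}$, and kills the other generators. Let $\Delta:S\rightarrow S\otimes S$ be the coproduct for which all the variables are primitive. The components of $\rho$ satisfy
\begin{equation}\label{eq:coproduct}
\pi\rho^{ij}=(\chi^i\otimes\chi^j)\Delta,\qquad i,j\leq1.
\end{equation}
Write $(K_k)_{\leq m}$ for the part of $K_k$ of degree at most $m$.

\begin{lemma}\label{lem:leveltwo}
Fix $m$. For all sufficiently large $n$, the map $\psi_n=\pi\delta^n\rho^{11}$ vanishes on the ideal $S\,(K_2)_{\leq m}$.
\end{lemma}

\begin{proof}
Assumption (A1) holds with $\eta=(\xi,\xi)$. Assumption (A2) holds because a root in $\Sigma_1$ has nonnegative inner product with every root in $\Sigma_1\cup\Sigma_{1/2}$. For (A3), note that the charges $(\nu,\nu')$ occurring in $\pi(B^{ij})$ satisfy $(\xi,\nu)\in\frac i2+\Z$ and $(\xi,\nu')\in\frac j2+\Z$.

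For (A4), note that $\rho^{10}$ and $\rho^{01}$ identify $S^1$ with $B^{10}$ and $B^{01}$, and carry $D$ to $\delta$ and $-\delta$, respectively. For $s\in S^1$ we have
$$\pi_2(s)=\pi\rho^{10}(s)+\pi\rho^{01}(s).$$
The two summands lie in independent subspaces and are exchanged by the flip of the tensor factors. So $J^{10}$ and $J^{01}$ both correspond to $K_2\cap S^1$, and (A4) follows from Lemma \ref{lem:coset}.

The embedding $L_2(\g)\subseteq L_1(\g)^{\otimes2}$ respects the filtrations, so $\Delta(K_2)\subseteq K_1\otimes S+S\otimes K_1$. By \eqref{eq:coproduct}, $\rho^{ij}(K_2)\subseteq J^{ij}$ for $i,j\leq1$. Every letter has mass at most $1$, so $\rho^{11}$ maps $S\,(K_2)_{\leq m}$ into $BJ_{\leq m}$. Now apply Theorem \ref{thm:mult}.
\end{proof}

\subsection{The case $k\geq2$}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Suppose that $K_k=S\,(K_k)_{\leq m}$. Choose an odd $n>0$ as in Lemma \ref{lem:leveltwo}. Let $\Delta':S\rightarrow S^{\otimes(k-1)}$ be the iterated coproduct, which is the identity if $k=2$, and define
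$$\Psi=\big(\psi_n\otimes(\chi^1)^{\otimes(k-2)}\big)\Delta':S\rightarrow V_Q^{\otimes k}.$$
The embedding $L_k(\g)\subseteq L_2(\g)\otimes L_1(\g)^{\otimes(k-2)}$ respects the filtrations. So for $s\in(K_k)_{\leq m}$, the element $\Delta's$ is a sum of tensors, each having either its first factor in $(K_2)_{\leq m}$ or another factor in $K_1$. Since $\Delta'$ is an algebra homomorphism, Lemma \ref{lem:leveltwo} gives $\Psi(K_k)=0$.

We need an explicit description of $\Psi$ on a product of series $e_\gamma[z_j]$ with $\gamma\in\Sigma_1\cup\Sigma_{1/2}$. Distribute the series among the $k$ tensor factors in all ways such that each factor receives exactly one root from $\Sigma_{1/2}$. For each distribution, apply the corresponding vertex operators to the vacuum and multiply by $(z'-z'')^n$. Here $z'$ and $z''$ are the variables attached to the roots from $\Sigma_{1/2}$ in the first and second factors. The value of $\Psi$ is the sum of these terms.

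Consider the roots
$$\alpha=\tfrac12(1,1,1,1,-1,-1,-1,-1),\qquad\beta=\varepsilon_1-\varepsilon_8,\qquad\alpha'=\beta-\alpha.$$
Then $\alpha,\alpha'\in\Sigma_{1/2}$, $\beta\in\Sigma_1$ and $(\beta,\alpha')=1$. Write $\Sigma_1=\{\gamma_1,\dots,\gamma_r\}$. In Section \ref{sec:exchange}, take $\Lambda=Q^k$ and
$$\beta_s=(\gamma_s,\dots,\gamma_s),\qquad\tau=(\alpha',\dots,\alpha'),\qquad\mu_i=(0,\dots,\alpha,\dots,0),$$
with $\alpha$ in the $i$th place. Property (B1) holds because $\Sigma_1$ spans $Q\otimes\Q$, and (B2) is clear.

Recall that $e^\gamma(w)e^{\gamma'}(w)=0$ in $V_Q$ when $(\gamma,\gamma')>0$. It follows that the fields $e^{\beta_s}$, $a=\sum_ie^{\mu_i}$ and $c=e^\tau a$ lie in $L_k(\g)$, and that they are lifts of
$$\bar u_s=\frac{e_{\gamma_s}^k}{k!},\qquad\bar a=e_\alpha,\qquad\bar c=\pm\frac{e_\beta\,e_{\alpha'}^{k-1}}{(k-1)!},$$
respectively. The sign is the one in $e^{\alpha'}e^\alpha=\pm e^\beta$.

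Now evaluate $\Psi$ on
$$\bar\Theta_N=\prod_{s,\nu}\bar u_s[w_{s\nu}]\cdot\bar a[z]\,\bar c[w].$$
In a nonzero term, the $k$ series making up each $\bar u_s[w_{s\nu}]$ go to distinct tensor factors, and so do those making up $\bar c[w]$. Each factor receives exactly one root from $\Sigma_{1/2}$, so $e_\alpha[z]$ goes to the same factor as $e_\beta[w]$. If this is the $i$th factor, the term has charge $\lambda+2\mu_i$.

The form $\ell_N$ sees only the terms with $i=1$, and for these $z'=z$ and $z''=w$. Without the multiplier, the sum of these terms is the component of $\Theta_N$ of charge $\lambda+2\mu_1$. Hence
$$\ell_N\big(\Psi(\bar\Theta_N)\big)=(z-w)^n\,\ell_N(\Theta_N).$$
Apply Lemma \ref{lem:lift} to $\phi=\ell_N\circ\Psi$, and extend the resulting form from $L_k(\g)$ to $V_{Q^k}$. We obtain a form $\ell$ satisfying \eqref{eq:impossible}. For $N\geq n+4$, this contradicts Theorem \ref{thm:exchange}.
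\end{proof}

\begin{remark}
The proof needs two tensor factors, and at level one the coset Virasoro algebra used in Lemma \ref{lem:coset} is trivial. We do not know whether $\ker\Phi$ is finitely generated for $L_1(E_7)$ or $L_1(E_8)$.
\end{remark}

\section{Applications}

\subsection{Koszul homology}
For a differential algebra $C$, contraction with $\partial$ makes $\bigwedge^\bullet\Omega^1_C$ into a complex, with homology $\mathrm{HK}_\bullet(C)$. Van Ekeren and Heluani \cite[Section 3]{EH2} proved that $\mathrm{HK}_1(\gr(\cV))$ is finite-dimensional if and only if $\ker\Phi$ is finitely generated as a differential ideal. We obtain the following.

\begin{cor}
For every vertex algebra $\cV$ in Theorems \ref{thm:affine} and \ref{thm:lattice}, the space $\mathrm{HK}_1(\gr(\cV))$ is infinite-dimensional.
\end{cor}

Thus the finiteness hypotheses of \cite{EH2} do not follow from rationality and $C_2$-cofiniteness, even for unitary holomorphic vertex operator algebras.

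\subsection{Poisson ideals and monomial bases}
Fix a total order on the monomials of the algebra $S$ of Section \ref{sec:affine}, which is compatible with multiplication and refines the degree. Identify these monomials with the ordered PBW monomials in $V^k(\g)$. Those which are not leading terms of elements of the maximal ideal form a basis of $L_k(\g)$. In the approach of \cite{MP,PS}, one describes such a basis by difference conditions, that is, by a list of forbidden divisors of bounded degree.

\begin{cor}\label{cor:grobner}
Let $\g$ be of type $E_7$ or $E_8$, and let $k\geq2$.
\begin{enumerate}
\item $\ker\Phi$ is not finitely generated as a Poisson vertex ideal.
\item For every order as above, the resulting basis of $L_k(\g)$ cannot be defined by forbidden divisors of bounded degree.
\end{enumerate}
\end{cor}

\begin{proof}
The Poisson vertex structure on $S$ is given by the action of $\g[t]$ by derivations of degree zero. So each ideal $S\,(K_k)_{\leq m}$ is a Poisson vertex ideal. By Theorem \ref{thm:affine}, these ideals are proper subideals of $K_k$, and their union is $K_k$. This proves (1).

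For (2), the leading terms of the maximal ideal of $V^k(\g)$ are those of its associated graded ideal $K_k$. Suppose that each of them is divisible by a leading term of degree at most $m$. The division algorithm terminates because the weight spaces are finite-dimensional, and it gives $K_k=S\,(K_k)_{\leq m}$. This contradicts Theorem \ref{thm:affine}.
\end{proof}

\end{document}
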